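\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Optimal multiparty quantum secret splitting and quantum state sharing\\ with networks of EPR pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Protocols for splitting a classical message and for sharing an unknown quantum state among $n$ agents are given for an arbitrary network of Einstein-Podolsky-Rosen (EPR) pairs. They are secure against coherent attacks by any $n-1$ agents, and their rates are optimal on every weighted tree and on every ring with equal links. A ring with $n\ge4$ agents and one pair per link carries exactly $(2n-1)/(2n-3)$ secret bits, or half as many secret qubits, which is more than distilling multipartite GHZ states can give. On every network the rates are optimal within a factor of two, and on large regular networks of maximal edge connectivity they are asymptotically optimal.
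\end{abstract}
\maketitle

\section{Introduction}

Entanglement lets distant parties protect information in ways that classical communication alone does not allow. The best known example is quantum key distribution. Quantum secret sharing \cite{HBB,KKI,CGL} extends this protection to several parties, some of whom may cheat.

Suppose Alice must entrust a secret to $n$ agents and knows only that one of them is honest. All $n$ together should be able to read it, and any $n-1$ should learn nothing. The task is called secret splitting when the secret is a bit string, and multiparty quantum state sharing (MQSTS) when it is an unknown state. In a network, whatever Alice sends to the honest agent may have to pass through the dishonest ones. We ask how large a secret the entanglement in the links can carry.

Deng \emph{et al.} \cite{Deng} proposed protocols for both tasks in which halves of EPR pairs travel around a ring of agents, with two bits or one qubit per pair. Their security argument is informal. Entanglement swapping by dishonest agents broke the first version \cite{WJZ} and a related ring protocol \cite{Lin}. Rigorous proofs came later, for classical secrets on stars and lines \cite{Walk,Brooks,Grilo} and for quantum secrets sent through untrusted channels \cite{Marin}. These works establish achievable rates. Rates over broadcast channels are studied in Ref.~\cite{Lalou}, and the entanglement cost on a tree of one prescribed encoding is found in Ref.~\cite{Yamasaki}.

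The closest converse results are recent. Sun \cite{Sun}, Shekhar and Elkouss \cite{SE}, and Ishihara \emph{et al.} \cite{IRT} proved that the largest rate at which an EPR network yields Greenberger-Horne-Zeilinger (GHZ) states of all its nodes is
\begin{equation}
\sigma=\min_{\mathcal P}\frac{c(\mathcal P)}{|\mathcal P|-1}.
\end{equation}
Here $\mathcal P$ runs over partitions of the nodes into at least two blocks, and $c(\mathcal P)$ is the total capacity of the links between blocks. The number $\sigma$ is the value of the best fractional packing of spanning trees \cite{Tutte}. Each GHZ state splits one bit. But $\sigma$ does not bound secret splitting, which needs no GHZ state, and we know of no published capacity for either task on rings or on general trees.

In this paper we give protocols for both tasks on any network, together with upper bounds that hold for all protocols. Let $C$ be the capacity for splitting, in bits, and $Q$ that for MQSTS, in qubits. We determine $C=2Q$ on every weighted tree (Theorem~\ref{tree}) and every ring with equal links (Theorem~\ref{ring}), where it strictly exceeds $\sigma$. For all networks we show that $C$ and $2Q$ lie between $\sigma$ and $2\sigma$, and we give a second bound that is asymptotically tight (Theorem~\ref{general}). One consequence is that no checking procedure can make the rates of Ref.~\cite{Deng} secure against all coalitions of four or more agents' networks (Sec.~\ref{disc}).

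\section{Multiparty quantum secret splitting with a network of EPR pairs}

The network is a connected graph whose nodes are Alice, $A$, and the agents $N=\{1,\dots,n\}$, with $n\ge2$. In $\ell$ uses, link $e$ supplies $\lfloor\ell c_e\rfloor$ EPR pairs. The parties may apply any finite-dimensional local operations and talk for finitely many rounds on an authenticated public channel. By teleportation \cite{tele}, this covers protocols that send qubits along the links, at one pair per qubit. The devices of honest parties are trusted, and shares may be quantum unless stated otherwise. Logarithms are binary.

A protocol has error $\varepsilon$ if the following hold for every state of the secret and a reference system $R$.

\emph{Correctness.} If nobody cheats, the agents together recover the secret, including its correlations with $R$, within trace distance $\varepsilon$.

\emph{Privacy.} Let $i$ be any agent. Let an adversary control all the other agents, hear the public channel and supply arbitrary states in place of all the EPR pairs. Her final state together with $R$ is within $\varepsilon$ of $\rho_R\otimes\omega$, where $\omega$ does not depend on the secret.

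The capacities $C$ and $Q$ are the suprema of the numbers of bits and qubits per use as $\ell\to\infty$ and $\varepsilon\to0$.

Our protocol uses two kinds of states. Each costs one pair on every link that it occupies, and each gives Alice one qubit.
\begin{itemize}
\item A path from $A$ to an agent $i$ yields $(|00\rangle+|11\rangle)/\sqrt2$ between them by entanglement swapping. It gives $i$ two \emph{checks}, $X_AX_i$ and $Z_AZ_i$.
\item A subtree containing $A$ yields $(|0\cdots0\rangle+|1\cdots1\rangle)/\sqrt2$ on its nodes. Alice starts with $|+\rangle$, and each node copies its qubit with CNOT gates and teleports the copies to its children. This gives every agent $i$ of the subtree one check, $Z_AZ_i$.
\end{itemize}
Give the paths and subtrees nonnegative weights that load each link $e$ by at most $c_e$. Let $\Phi$ be the largest weighted number of checks that every agent can receive in this way. Spanning trees alone show that $\Phi\ge\sigma$.

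After rounding the weights, we obtain a \emph{bundle} of such states that fits into $\ell_0$ uses and gives agent $i$ exactly $r_i$ checks. The ratio $r/\ell_0$, where $r=\min_i r_i$, can be made as close to $\Phi$ as we wish. Take $M$ large, $s=\lceil\sqrt M\rceil$ and $\delta=M^{-1/4}$, so that $ns\le M$ and $\delta\le1/4$. Let $h$ be the binary entropy and choose an integer
\begin{equation}\label{k}
k<M[(1-2\delta)r-h(2\delta)]-\log(2n).
\end{equation}
A message of $k$ bits is split as follows.

(1) The parties distribute $M+ns$ bundles. Every agent announces when he holds his qubits.

(2) Alice draws disjoint random samples of $s$ bundles, one sample for each agent. For each sampled bundle she also draws a basis, $X$ or $Z$, uniformly. She announces these choices.

(3) In the sample of agent $i$, Alice and $i$ measure their common GHZ states in the basis $Z$ and their EPR pairs in the drawn basis. They compare the results. Any disagreement aborts the protocol.

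(4) Alice applies a public Clifford unitary $U$, specified below, to her $K$ qubits in the $M$ retained bundles. She measures the first $k$ in the basis $X$ and announces the sum modulo two of the outcomes and her message. She reveals nothing else.

(5) The agents' retained qubits are their shares. To read the message, they concentrate each GHZ state onto one qubit with CNOT gates, apply the complex conjugate $\bar U$, and measure the first $k$ qubits in the basis $X$.

Each state gives agents 1 and 2 at most two checks in total, so $k\le rM\le K$. Before $\bar U$ is applied in step (5), the agents hold the partners of $K$ EPR pairs. These pairs are invariant under $U\otimes\bar U$, so the protocol is correct with zero error.

The privacy proof follows the sampling and coding method of quantum key distribution \cite{SP,BF}, and testing a shared stabilizer state is the approach of Ref.~\cite{Marin}. Only the checks between Alice and the honest agent matter here, so the order of announcements is irrelevant.

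\begin{lemma}\label{code}
Let $\mathcal G$ be a set of fewer than $2^k$ nontrivial Pauli operators on Alice's $K$ qubits. There is a Clifford unitary $U$ such that, for every $P\in\mathcal G$ and every $i$, the operator $U^\dagger PU$ anticommutes with some check of $i$ in more than $2\delta M$ bundles.
\end{lemma}

\begin{proof}
The pattern of commutation with the $r_iM$ checks is a surjective linear map $\mathbb F_2^{2K}\to\mathbb F_2^{r_iM}$. At most $2^{Mh(2\delta)+2\delta Mr_i}$ patterns are supported on $2\delta M$ or fewer bundles. For uniformly random $U$, the operator $U^\dagger PU$ is, up to sign, uniform among the $4^K-1$ nontrivial Pauli operators. It therefore fails for $i$ with probability at most $2\cdot2^{Mh(2\delta)-(1-2\delta)r_iM}$. By Eq.~(\ref{k}), the sum over $P$ and $i$ is less than one.
\end{proof}

In step (4) we take for $\mathcal G$ the nontrivial products of $X$ operators on the first $k$ qubits.

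We now prove privacy when agent $i$ is honest. After step (1), let $|\phi\rangle$ be the state of the qubits of Alice and $i$ and of a purifying system $E$, which we give to the adversary. The checks of $i$ commute. For each choice in step (2), define two projectors that are functions of these checks. The projector $\Pi_0$ says that the checks tested by $i$ hold. The projector $\Pi$ says that at most $\delta M$ retained bundles violate a check of $i$.

The average of $\|(1-\Pi)\Pi_0\phi\|^2$ over the choices is a classical probability, namely that $i$'s test passes although more than $\delta M$ retained bundles are faulty. In that event a fraction above $\delta/2$ of all bundles is faulty, and a faulty sampled bundle is caught with probability at least $1/2$. Hoeffding's comparison of sampling with and without replacement \cite{Hoeffding} bounds the average by $(1-\delta/4)^s\le e^{-\delta s/4}$.

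The measurements of Alice and $i$ in step (3) refine the measurement of $\Pi_0$. Everything else before step (4) acts on sampled bundles or on $E$, and so commutes with $\Pi$. Hence the unnormalized state on acceptance is, on average, within trace distance $e^{-\delta s/8}$ of a state $\rho'=\Pi\rho'\Pi$.

For $P\in\mathcal G$, the operator $U^\dagger PU$ flips checks in more than $2\delta M$ bundles. Thus $\Pi U^\dagger PU\Pi=0$, and
\begin{equation}\label{dec}
\Tr_{Ai}\big[U^\dagger PU\rho'\big]=0\qquad(P\in\mathcal G).
\end{equation}
These operators on $E$ are the nontrivial Fourier coefficients of the joint state of $E$ and Alice's outcomes. So in $\rho'$ the outcomes are uniform and independent of $E$, and the announcement hides the message perfectly. On abort the message is never used. After normalizing $\omega$ we obtain $\varepsilon\le2e^{-\delta s/8}\to0$, while the rate $k/[(M+ns)\ell_0]$ can tend to $r/\ell_0$.

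The shares can be made classical if only spanning trees are used. We then draw $U$ uniformly from the invertible CNOT circuits. Now $U^\dagger PU$ is a uniform nonzero string of $X$ operators, this string is its own pattern, and the count in Lemma~\ref{code} is unchanged. Every agent measures his retained qubits in the basis $X$. The parities of their outcomes determine Alice's outcomes.

\section{MQSTS of an arbitrary $m$-qubit state with a network of EPR pairs}

Let $k=2m$ satisfy Eq.~(\ref{k}). An unknown state of $m$ qubits is shared as follows.

(I) The parties carry out steps (1)--(3).

(II) Alice applies the unitary $U$ of Lemma~\ref{code}, where $\mathcal G$ now consists of all $4^m-1$ nontrivial Pauli operators on her first $m$ qubits.

(III) She makes Bell measurements between these qubits and the qubits of the secret, and announces the results.

(IV) To recover the state, the agents concentrate the GHZ states, apply $\bar U$, and make the teleportation corrections on the first $m$ qubits.

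Correctness is that of teleportation. Equation~(\ref{dec}) now holds for every nontrivial Pauli operator on the first $m$ qubits, so in $\rho'$ these qubits are maximally mixed and independent of $E$. The Bell results are then uniform and independent of $E$ and $R$, which gives the same error bound as before.

If only spanning trees are used, all agents but one chosen receiver may measure their qubits in the basis $X$ at once. The receiver then holds $K$ EPR pairs with Alice, up to phase flips fixed by the others' outcomes. So only he has to keep a quantum share, as in Ref.~\cite{Deng}. We have proved the following.

\begin{theorem}\label{ach}
On every network, $C\ge\Phi$ and $2Q\ge\Phi$, where $\Phi\ge\sigma$. The rate of $\sigma$ bits is achievable with classical shares, and the rate of $\sigma/2$ qubits with classical shares for all agents but the receiver.
\end{theorem}

\section{Upper bounds for arbitrary protocols}

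Consider any protocol with $\ell$ uses and error $\varepsilon$ for $k$ bits or $k/2$ qubits. Let the secret be uniformly random and copied to $R$, or maximally entangled with $R$. Let every party follow the protocol but keep a purification of everything that it would discard. Given the public transcript $\tau$, the final state $\psi_\tau$ is then pure. We count $R$ and its purification as part of $A$. For a set $T$ of parties put
\begin{equation}
S(T)=\frac1\ell\sum_\tau p_\tau S(\psi_\tau^T),\qquad
\gamma=\frac{(1-4\varepsilon)k-4}{\ell}.
\end{equation}
Mutual informations are formed from this function $S$. We have $S(T)=S(T^c)$. Since local measurements do not increase average entanglement, $S(T)$ is at most the capacity $c(T)$ of the links leaving $T$. An upper bound on $\gamma$ for all protocols bounds both $C$ and $2Q$, and we may assume $\gamma>0$.

The first step is the entropic view of secret sharing \cite{Imai}, applied to the purified run.

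\begin{lemma}\label{mi}
Every agent satisfies $I(A:i)\ge\gamma$. If his share is classical, then also $S(i)\ge\gamma$.
\end{lemma}

\begin{proof}
The agents $N\setminus i$, keeping their purifications, are an admissible adversary. States at trace distance $\varepsilon$ have conditional entropies $S(R|\cdot)$ that differ by at most $2\varepsilon\log\dim R+2$ \cite{Winter}. In unnormalized entropies, privacy and correctness thus give
\[
\ell\gamma\le S(R|N\setminus i,\tau)-S(R|N,\tau)=I(R:i|N\setminus i,\tau)\le I(A:i|N\setminus i,\tau).
\]
By purity the last quantity equals $I(A:i|\tau)$. If the share is a measurement outcome $w$, the same argument gives $\ell\gamma\le I(R:w|N\setminus i,\tau)\le I(w:A,N\setminus i|\tau)$. Holevo's bound shows that this is at most $S(i|\tau)$.
\end{proof}

For a set $J$ of agents define $\Delta(J)=-S(J|A)$, so that $S(J)=I(A:J)-\Delta(J)$ and $\Delta(\emptyset)=0$. For disjoint sets $J,J'$ of agents,
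\begin{align}
\Delta(JJ')&\ge\Delta(J)+\Delta(J'),\label{a}\\
S(JJ')&\ge S(J')+\Delta(J),\label{b}\\
I(A:JJ')&\ge I(A:J')+2\Delta(J).\label{c}
\end{align}
Equation~(\ref{a}) is strong subadditivity \cite{LR}, and Eq.~(\ref{b}) is its equivalent form $S(J|J')+S(J|A)\ge0$. Equation~(\ref{c}) follows by applying both to $I(A:J|J')=S(J|J')-S(J|AJ')$. Moreover, if a set $T$ of agents contains $J$ and two further agents $u,v$, then
\begin{equation}\label{d}
S(T)\ge\gamma+\Delta(J).
\end{equation}
Indeed, purity gives $2S(T)=I(T^c:u)+I(T^c:T\setminus u)\ge I(A:u)+I(A:vJ)$, and Eq.~(\ref{c}) applies.

These inequalities suffice for trees. For networks with cycles we use a combination of entropies that is monotone although some of its coefficients are negative.

\begin{lemma}\label{layer}
Let $\mathcal P$ be a partition in which $\{A\}$ is a block. Arrange its blocks in layers $V_0=\{A\},V_1,\dots,V_z$, and suppose that every link lies inside a block or joins consecutive layers. Put $W_t=V_t\cup\dots\cup V_z$ and $\mu_t=\max_{J\subseteq W_t}\Delta(J)\ge0$, with $\mu_t=0$ for $t>z$. Then, with sums over blocks $B$,
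\begin{equation}\label{lay}
\sum_{B\subseteq V_1}S(B)+\sum_{B\subseteq W_2}I(A:B)+\mu_3\le c(\mathcal P).
\end{equation}
\end{lemma}

\begin{proof}
Consider
\[
f=\sum_{t=1}^z\Big[S(W_t)+\sum_{B\subseteq V_t}S(B)-S(V_t)\Big].
\]
Initially a link between layers $t-1$ and $t$ contributes only through $S(W_t)$, so $f\le c(\mathcal P)$.

Suppose a party $v$ in layer $j$ measures and announces the outcome. For a set $T$ not containing $v$, the average entropies of $T$ and $T^c$ both drop by the Holevo information $\chi(T)$ between the outcome and $T$ (compare Ref.~\cite{LPSW}). The function $\chi$ is nonnegative and nondecreasing in $T$. We match each negative term of $f$ with a positive term that drops at least as much.
\begin{itemize}
\item For $t>j$, the term $S(V_t)$ drops by $\chi(V_t)\le\chi(W_t)$, the drop of $S(W_t)$.
\item For $1\le t<j$, it drops by $\chi(V_t)\le\chi(W_{t+1}^c)$, the drop of $S(W_{t+1})$.
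\item For $t=j$, it drops by $\chi(V_j^c)\le\chi(B^c)$, the drop of $S(B)$ for the block $B$ containing $v$.
\end{itemize}
No positive term is used twice. So $f$ never increases on average, and $f\le c(\mathcal P)$ at the end.

By purity $S(W_1)-S(V_1)=\Delta(W_2)$, so the term $t=1$ equals $\sum_{B\subseteq V_1}S(B)+\Delta(W_2)$. For $t\ge2$, Eqs.~(\ref{a}) and (\ref{c}) give
\begin{align*}
\sum_{B\subseteq V_t}S(B)-S(V_t)&\ge\sum_{B\subseteq V_t}I(A:B)-I(A:V_t),\\
S(W_t)&\ge I(A:V_t)+2\mu_{t+1}-\Delta(W_t).
\end{align*}
In the sum over $t$, the terms $\Delta(W_2)$ cancel. Besides the two sums in Eq.~(\ref{lay}), there remains $\sum_{t\ge3}[2\mu_t-\Delta(W_t)]\ge\mu_3$.
\end{proof}

The last lemma needs no layers. It adapts the comparison with a run on maximally mixed inputs from Refs.~\cite{Sun,SE}. Those works bound the correlations of measured outcomes. We need quantum correlations, and reach them with Stein's lemma.

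\begin{lemma}\label{class}
Let $\mathcal P$ have blocks $B_0\ni A,B_1,\dots,B_b$, and put $d=c(B_0)$. Group $B_1,\dots,B_b$ into $g$ classes, and let $c_{\rm in}$ be the capacity of the links between different blocks of the same class. Then $b\gamma\le c(\mathcal P)+c_{\rm in}+2gd$.
\end{lemma}

\begin{proof}
Regard each block as one party, which prepares its internal pairs itself. Let $\nu$ pairs join different blocks, $\nu_{\rm in}$ of them within classes, and let $|\Omega\rangle=(|00\rangle+|11\rangle)^{\otimes\nu}$ be their unnormalized state. Treat $B_0$ as an additional class. For positive operators $Y_L$, one on each class $L$,
\begin{equation}\label{fin}
\langle\Omega|\bigotimes_LY_L|\Omega\rangle\le2^{\nu_{\rm in}}\prod_L\Tr Y_L.
\end{equation}
For $\nu_{\rm in}=0$ this is the case of Finner's inequality proved in Refs.~\cite{Sun,SE} by repeated use of the Cauchy--Schwarz inequality. Contracting one internal pair multiplies the trace of $Y_L$ by at most two, which gives the general case.

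On transcript $\tau$ the protocol applies a product $\bigotimes_BK_B$, and $\sum_\tau\bigotimes_BK_B^\dagger K_B=1$. Hence $p_\tau=2^{-\nu}\|\bigotimes_BK_B\Omega\|^2$, and $q_\tau=4^{-\nu}\prod_B\Tr K_B^\dagger K_B$ is also a probability distribution. Fix $\tau$ with $p_\tau>0$. For each of the $g$ classes let $K_L=\bigotimes_{B\subseteq L}K_B$ and $\kappa_L=K_LK_L^\dagger/\Tr K_LK_L^\dagger$. As $\kappa_L$ is a product state, the relative entropy satisfies
\[
D_L:=D(\psi_\tau^L\|\kappa_L)\ge\sum_{B\subseteq L}S(\psi_\tau^B)-S(\psi_\tau^L).
\]
By the quantum Stein lemma \cite{HP}, for $\theta>0$ and large $u$ there are operators $0\le P_L\le1$ on $u$ copies with $\Tr P_L(\psi_\tau^L)^{\otimes u}\to1$ and $\Tr P_L\kappa_L^{\otimes u}\le2^{-u(D_L-\theta)}$. They commute, so $\bigotimes_LP_L$ eventually has expectation at least $1/2$ in $\psi_\tau^{\otimes u}$. Apply Eq.~(\ref{fin}) to $u$ copies, with $Y_L=K_L^{\dagger\otimes u}P_LK_L^{\otimes u}$ and with $P=1$ on $B_0$:
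\[
\tfrac12(2^\nu p_\tau)^u\le2^{u\nu_{\rm in}}(4^\nu q_\tau)^u\,2^{-u\sum_L(D_L-\theta)}.
\]
Letting $u\to\infty$ and $\theta\to0$ gives $\sum_LD_L\le\nu+\nu_{\rm in}+\log(q_\tau/p_\tau)$. The last term has nonpositive average, so
\[
\sum_L\Big[\sum_{B\subseteq L}S(B)-S(L)\Big]\le c(\mathcal P)+c_{\rm in}.
\]
By strong subadditivity each bracket is at least $\sum_{B\subseteq L}I(B_0:B)-I(B_0:L)$. Finally $I(B_0:B)\ge\gamma$ and $I(B_0:L)\le2d$.
\end{proof}

\section{Capacities of trees, rings and large networks}

Let the network first be a tree rooted at Alice, and let $c_v$ be the capacity of the link from agent $v$ to his parent. Given $\gamma\ge0$, define from the leaves upwards
\begin{equation}
x_v=\max\Big\{0,\ \gamma-c_v+\sum_{j\ {\rm below}\ v}x_j\Big\}.
\end{equation}

\begin{theorem}\label{tree}
On a tree, $C=2Q$ is the largest $\gamma$ for which $x_v\le\gamma/2$ at every leaf $v$, and $x_v\le x_u$ whenever $u$ is a child of an agent $v$.
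\end{theorem}

\begin{proof}
Let $T_v$ consist of $v$ and the agents below him, and put $\xi_v=\sum_{j\in T_v}x_j$.

Suppose the conditions hold. Then $y_v=\gamma-2x_v$ is nonnegative and does not increase away from the root. Give weight $x_v$ to the path to $v$, and weight $dy$ to the subtree $\{A\}\cup\{v:y_v>y\}$ for each $y>0$. Agent $v$ receives $y_v+2x_v=\gamma$ checks. His link carries $y_v+\xi_v\le c_v$, by the definition of $x_v$. So $\Phi\ge\gamma$, and Theorem~\ref{ach} applies.

Conversely, take the value $\gamma$ of any protocol. We claim that each $T_v$ contains a set $J_v$ with $\Delta(J_v)\ge\xi_v$. Inductively, let $J$ be the union of the sets $J_u$ of the children of $v$. By Eq.~(\ref{a}), $\Delta(J)\ge\xi_v-x_v$. If $x_v=0$, take $J_v=J$. Otherwise take $J_v=T_v$, for which Eq.~(\ref{c}) gives
\[
\Delta(T_v)=I(A:T_v)-S(T_v)\ge\gamma+2(\xi_v-x_v)-c_v=\xi_v.
\]
Now let $u$ be a child of $v$. Let $J$ be the union of the sets $J_w$ over the other children of $v$ and the children of $u$. Equations~(\ref{a}) and (\ref{d}) give $c_v\ge\gamma+\xi_v-x_v-x_u$, which implies $x_v\le x_u$. At a leaf, $\gamma\le I(A:v)\le2c_v$, which implies $x_v\le\gamma/2$.
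\end{proof}

For example, a chain of unit links with Alice at one end has $Q=1/2$ for every $n\ge2$. If Alice has a link of capacity $c\ge1$ to one agent, who has unit links to the other $n-1$, then $C=\min\{2,\,1+(c-1)/(n-1)\}$, whereas $\sigma=1$.

Next consider the ring $A,1,2,\dots,n,A$.

\begin{theorem}\label{ring}
On a ring of unit links, $C=2Q$ equals $2$ for $n=2$, equals $8/5$ for $n=3$, and equals
\begin{equation}
\frac{2n-1}{2n-3}\qquad\text{for } n\ge4.
\end{equation}
\end{theorem}

\begin{proof}
We first describe the bundles. Each consists of states on paths that leave Alice through agent 1, together with their mirror images.

For $n=2$, use one EPR pair to agent 1. For $n=3$, use two EPR pairs to agent 1, one to agent 2, and two GHZ states on $A,1,2,3$. With the mirror images, every link carries 5 pairs and every agent has 8 checks.

For $n\ge4$, use three EPR pairs to agent 1 and two to agent 2. Add GHZ states on nested paths such that agent $j$ lies on $a_j$ of them, where
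\[
a_1=a_2=4n-11,\qquad a_j=4(n-j)+1\quad(3\le j\le n-1),\qquad a_n=3.
\]
The loads on the links $(A,1)$, $(1,2)$ and $(j,j+1)$, for $2\le j\le n-2$, are $a_1+5$, $a_2+a_n+2$ and $a_{j+1}+a_{n+1-j}$. All equal $4n-6$. The numbers of checks of agents $1$, $2$ and $j$, for $3\le j\le n-2$, are $a_1+a_n+6$, $a_2+a_{n-1}+4$ and $a_j+a_{n+1-j}$. All equal $4n-2$. The other links and agents follow by symmetry.

For the converse, cut the agents into an odd number $b\ge3$ of consecutive blocks, and put the $t$-th block from either end in layer $t$. Lemma~\ref{layer} applies with $c(\mathcal P)=b+1$. Call $S(B)-\gamma$ the \emph{excess} of an end block and $I(A:B)-\gamma$ that of any other block. Then
\begin{equation}\label{exc}
b\gamma+(\text{total excess})+\mu_3\le b+1.
\end{equation}
Inner blocks have nonnegative excess. Table~\ref{tab} lists four ways to form blocks near an end, all other blocks being single agents. Its entries follow from $S(j)\ge\gamma-\Delta(j)$ and Eqs.~(\ref{a})--(\ref{c}).

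\begin{table}[h]
\caption{Blocks at the left end of the ring. The right end is treated by reflection.}\label{tab}
\begin{tabular}{c|c|l}\hline
Pattern & Merged agents & Lower bound on the excess\\\hline
0 & none & $\alpha_0=-\Delta(1)$\\
1 & $\{1,2\}$ & $\alpha_1=\Delta(1)-\Delta(2)$\\
2 & $\{2,3\}$ & $\alpha_2=2\Delta(2)-\Delta(1)$\\
3 & $\{1,2,3\}$ & $\alpha_3=\Delta(1)+\Delta(2)-\Delta(3)$\\\hline
\end{tabular}
\end{table}

The entries satisfy
\[
\alpha_0+2\alpha_1+\alpha_2=0,\qquad 2\alpha_0+\alpha_1+\alpha_3=-\Delta(3).
\]

For odd $n\ge5$, add Eq.~(\ref{exc}) for the (left, right) patterns $(0,0)$, $(1,1)$, $(1,2)$ and $(2,1)$. The numbers of blocks are $n,n-2,n-2,n-2$, and the bounds on the excess sum to zero at each end. Hence $(4n-6)\gamma\le4n-2$.

For even $n\ge6$, use $(0,1)$, $(1,0)$, $(1,0)$ and $(2,3)$. The numbers of blocks are $n-1,n-1,n-1,n-3$. The bounds sum to zero on the left and to $-\Delta(n-2)$ on the right. In the partition $(1,0)$, agent $n-2$ lies in layer 3, so $\mu_3\ge\Delta(n-2)$ there. Again $(4n-6)\gamma\le4n-2$.

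For $n=4$, use the three partitions that merge $\{1,2\}$, $\{3,4\}$ or $\{2,3\}$. By Eq.~(\ref{c}), applied in both orders, the block $\{2,3\}$ has excess at least $\Delta(2)+\Delta(3)$. The sum of the three inequalities is $9\gamma-\Delta(1)-\Delta(4)\le12$. Equations~(\ref{a}) and (\ref{d}) give $\gamma+\Delta(1)+\Delta(4)\le S(N)\le2$. Hence $10\gamma\le14$.

For $n=3$, Eq.~(\ref{exc}) gives $3\gamma-\Delta(1)-\Delta(3)\le4$. Equation~(\ref{d}) gives $\gamma+\Delta(1)\le2$ and $\gamma+\Delta(3)\le2$, so $5\gamma\le8$. For $n=2$, Eq.~(\ref{d}) gives $\gamma\le2$.
\end{proof}

Finally, let the network be arbitrary. For a partition $\mathcal P$, write $d_{\mathcal P}$ for the capacity of the links leaving Alice's block.

\begin{theorem}\label{general}
On every network, both $C$ and $2Q$ are at least $\sigma$ and at most
\begin{equation}\label{gen}
\min\bigg\{2\sigma,\ \min_{\mathcal P}\frac{\big(\sqrt{c(\mathcal P)}+\sqrt{2d_{\mathcal P}}\big)^2}{|\mathcal P|-1}\bigg\}.
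\end{equation}
Suppose the network is bipartite, with total capacity $c_{\rm tot}$. Then a protocol in which Alice's neighbors hold classical shares carries at most $c_{\rm tot}/n$ bits, or $c_{\rm tot}/(2n)$ qubits, per use.
\end{theorem}

\begin{proof}
The lower bound is Theorem~\ref{ach}. In the notation of Lemma~\ref{class}, strong subadditivity and purity give $\sum_{j\ge1}S(B_j|B_0)\ge-S(B_0)$. Hence
\[
b\gamma\le\sum_{j\ge1}I(B_0:B_j)\le\sum_{j\ge0}S(B_j)\le2c(\mathcal P),
\]
which proves the bound $2\sigma$.

Next, assign the blocks at random to $g=\lceil\sqrt{c(\mathcal P)/(2d_{\mathcal P})}\,\rceil$ classes. Some assignment has $c_{\rm in}\le c(\mathcal P)/g$. Lemma~\ref{class} then gives $b\gamma\le c(\mathcal P)+2\sqrt{2d_{\mathcal P}c(\mathcal P)}+2d_{\mathcal P}$.

In a bipartite network, take single agents as blocks and layer them by their distance from Alice. Lemmas~\ref{mi} and \ref{layer} give $n\gamma\le c_{\rm tot}$.
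\end{proof}

For example, take a $d$-regular network of unit links in which every cut has at least $d$ links. Then $c(\mathcal P)\ge d|\mathcal P|/2$, so $\sigma=d(n+1)/(2n)=c_{\rm tot}/n$. The partition into single nodes gives
\begin{equation}
\sigma\le C,\ 2Q\le\sigma\Big(1+\frac{2}{\sqrt{n+1}}\Big)^2.
\end{equation}
The complete network thus has $Q=n/4+O(\sqrt n)$. If such a regular network is also bipartite, as a hypercube is, the capacity with classical shares is exactly $\sigma$ bits. With one quantum receiver who is not adjacent to Alice, it is exactly $\sigma/2$ qubits.

\section{Discussion and summary}\label{disc}

The protocols of Ref.~\cite{Deng} use a ring through Alice and all agents but one. Each ring link carries one qubit per EPR pair, and the last agent has a separate link to Alice. Merging him with Alice can only increase the quantities $I(A:i)$, so the converse of Theorem~\ref{ring} applies. One EPR pair on his link gives him two checks, so the rates of Theorem~\ref{ring} are also achievable. They are therefore the capacities of that network. With four or more agents in all, it carries at most $4/5$ of a qubit or $8/5$ bits, and the capacities tend to $1/2$ and $1$ as agents are added. No choice of decoy photons or announcement order can secure one qubit or two bits there against all coalitions. This says nothing against security when only one agent is dishonest.

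On every ring our rate exceeds the GHZ capacity $\sigma=(n+1)/n$. It is $8/5$ against $4/3$ for three agents and $7/5$ against $5/4$ for four. The gain arises because an EPR pair gives one agent two checks, while a GHZ state gives one check to each of many agents. Near Alice the former is cheaper, and far from her the latter. The gain has a price: several agents store qubits and decode jointly.

The results have limits. The honest links are noiseless, and the unitary $U$ is obtained by a random choice. We prove privacy but not recovery against cheaters, since any agent can destroy a share that is needed. For a general network we do not determine the capacities exactly, and we do not know whether $C=2Q$ always holds.

In summary, routing EPR pairs and GHZ states, testing them between Alice and each agent, and applying one Clifford unitary gives secret splitting and MQSTS that are secure against any $n-1$ agents. The rates equal the capacities on all weighted trees and all rings with equal links. They are within a factor of two of the capacities on every network, and asymptotically optimal on large regular networks of maximal edge connectivity.

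\end{document}
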